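# A protocol to estimate the average fidelity of an arbitrary multipartite gate with relative precision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wu obtained the average fidelity between a bipartite channel and the identity from the survival probabilities of product states. We extend this to every target unitary on any number $n$ of parties, using product inputs, local projective measurements and no ancillas. Each run gives an unbiased estimate of the infidelity $r$ with second moment at most $K^n r$, where $K$ is a universal constant. For fixed $n$, relative error $\eta$ therefore costs $O(1/(\eta^2r))$ runs, whatever the gate and the local dimensions. This is optimal up to a constant factor even among protocols that use entanglement, and it is quadratically better in $r$ than the bounds for earlier local estimators of a general gate. One party chooses its basis after hearing from the others. For $n\ge3$, a dimension-independent cost is impossible without such communication.

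## I. Introduction

The quality of a quantum gate is usually reported as its average fidelity. Let $n$ parties hold systems of dimensions $D_1,\dots,D_n\ge2$, and put $d=\prod_jD_j$. Suppose that a device meant to apply the unitary $U$ applies the channel $\Lambda(\rho)=\sum_mA_m\rho A_m^\dagger$. Its average fidelity $f^{\rm avg}$ and entanglement infidelity $r$ are [1]

$$
f^{\rm avg}=1-\frac{d}{d+1}\,r,\qquad r=1-\frac1{d^2}\sum_m|\mathrm{Tr}\,U^\dagger A_m|^2 . \tag{1}
$$

For a good device $r$ is small, so the useful requirement is an error $\eta r$ proportional to $r$ itself.

Separated parties cannot prepare or measure the entangled states that enter the definition of $f^{\rm avg}$. For two parties and $U=I$, Huang and Wu [2] showed that three survival probabilities of product states suffice. Related formulas for more parties appear in [3–5]. They rely on the ideal output being a product state.

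An entangling target can be treated by direct fidelity estimation [6,7], whose dependence on the dimension was recently improved for states [8], or by classical shadows [9]. For a general target these methods guarantee an additive error, and so take of order $1/(\eta r)^2$ runs. Clifford gates are an exception, because their ideal Pauli outcomes are deterministic. For target states, the rate $1/r$ has also been reached by entangling two copies [10,11].

Verification protocols reach the rate $1/r$ with local operations. They exist for bipartite gates and several multipartite families [12], for typical states [13,14], and for all pure states [15,16]. However, their rejection probability generally fixes $r$ only within a factor. It fixes $r$ exactly when the test is homogeneous, as it can be for bipartite states [17]; see [18] for a design method. For typical states, Cao and Bai [19] found the cost of separating two fixed fidelities as $n\to\infty$. To our knowledge, no local protocol was known to estimate $r$ at the optimal rate for all bipartite gates, or for all tripartite states.

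In the present work we give such a protocol for any number of parties.

**Main result.** *There is a universal constant $K$ with the following property. For every $n$, all local dimensions and every $U$, there is a randomized experiment that uses $\Lambda$ once and returns a real score $Y$ such that, for every channel $\Lambda$,*

$$
\langle Y\rangle=r,\qquad \langle Y^2\rangle\le K^n\,r . \tag{2}
$$

*The input is a product state. All parties but one measure in Haar-random local bases. The remaining party measures in a local basis that depends on their outcomes.*

The paper is arranged as follows. Section II reviews the formula of [2] and introduces our tool, which represents states by polynomials in Gaussian variables. Section III treats target states, and Sec. IV proves (2). Section V counts the runs and proves the lower bounds. We close with a short discussion.

## II. Measuring with the outcomes forbidden by the target

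For $n=2$, $D_1=D_2=D$ and $U=I$, the formula of [2] is

$$
1-r=\frac{1+(D+1)^2\bar f_{AB}-(D+1)(\bar f_A+\bar f_B)}{D^2}.
$$

Here $\bar f_A$, $\bar f_B$ and $\bar f_{AB}$ are the probabilities that the first, the second and both factors of a random product input survive. Equivalently, $r$ is the mean of $Y=1-(-1/D)^\nu$, where $\nu$ factors fail to survive. Since $0\le Y\le3/2$, this score satisfies (2).

Setting $r=0$ in (2) shows what a generalization requires. The score must vanish on the outcomes that the ideal gate produces, so $r$ has to be reconstructed exactly from forbidden outcomes.

We identify a vector $\phi$ of $k$ parties with the multilinear polynomial

$$
\phi(x_1,\dots,x_k)=\langle x_1^*\otimes\cdots\otimes x_k^*|\phi\rangle .
$$

Fixing some of the variables, say $x$, leaves a vector $\phi_x$ of the other parties. Unless stated otherwise, the variables have independent standard complex Gaussian entries, with law $\gamma$ and expectation $\mathbb E$. We write $\|P\|_s=(\mathbb E|P|^s)^{1/s}$. Then $\mathbb E[\psi^*\phi]=\langle\psi|\phi\rangle$, and $\|\phi\|_2$ is the vector norm $\|\phi\|$. For $\psi\ne0$ we put

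$$
\Delta(\phi,\psi)=\min_{\mu\in\mathbb C}\|\phi-\mu\psi\|^2=\|\phi\|^2-\frac{|\langle\psi|\phi\rangle|^2}{\|\psi\|^2}.
$$

We use three known facts, none of which depends on the number of variables. The first is hypercontractivity [20]. A polynomial of degree at most $l$ in the entries and their conjugates obeys

$$
\|P\|_s\le(s-1)^{l/2}\|P\|_2\qquad(s\ge2). \tag{3}
$$

The second is Bombieri's inequality [21]. In the Gaussian normalization, it says that homogeneous holomorphic polynomials obey

$$
\|PQ\|_2\ge\|P\|_2\|Q\|_2 . \tag{4}
$$

The third is a form of Wick ordering, proved in the Appendix. For each homogeneous holomorphic $L$ of degree $l$, there is a real polynomial $w$ of degree at most $2l$ with

$$
\|w\|_2=\|L\|_2^2,\qquad \mathbb E[w|P|^2]=|\mathbb E[L^*P]|^2 \tag{5}
$$

for all homogeneous holomorphic $P$ of degree $l$.

We call the measurement with effects $|x^*\rangle\langle x^*|\,d\gamma(x)$ the *Gaussian measurement*. It needs no ancilla. One measures in a Haar-random basis, and then draws $x$ from the law proportional to $\|x\|^2d\gamma(x)$, conditioned on $x^*$ being parallel to the observed vector.

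For a unit vector $\psi$ of $k$ parties, define the test $T_j(\psi)$ as follows. All parties except $j$ make the Gaussian measurement, with joint result $x$. Almost surely $\psi_x\ne0$. Party $j$ then measures in a basis made of $\psi_x/\|\psi_x\|$ and a Haar-random basis of its orthogonal complement. The first outcome is called *survival*, and the others *failure*. This is a version of the conditional-state test of Huang, Preskill and Soleimanifar [13].

We label a failure by two Gaussian vectors $u,v$ of party $j$. Let $c=\psi(x,v)u-\psi(x,u)v$. The vector $c^*$ lies in the complement of $\psi_x$, and its law is invariant under the unitaries of that complement. The effects

$$
\frac{|c^*\rangle\langle c^*|}{2\|\psi_x\|^2}\,d\gamma(u)\,d\gamma(v)
$$

integrate to the projector onto the complement. They are therefore realized by drawing $(u,v)$ classically after the measurement, as above. On a vector $\phi$, the failure $(x,u,v)$ has density $|H^j_{\phi\psi}|^2/(2\|\psi_x\|^2)$ with respect to $\gamma$, where

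$$
H^j_{\phi\psi}(x,u,v)=\phi(x,u)\psi(x,v)-\phi(x,v)\psi(x,u). \tag{6}
$$

We write $\langle Y\rangle_\phi$ for the integral of a score against the outcome measure of $|\phi\rangle\langle\phi|$. The vector $\phi$ need not be normalized. For a mixed state $\sum_m|\phi_m\rangle\langle\phi_m|$ these integrals add.

We can now give a criterion for what the test measures. Split the variables $(x,u,v)$ into $(\sigma,\tau)$, where $\sigma$ is either empty or $(u,v)$. *Suppose that linear functionals $\lambda_\sigma$, measurable in $\sigma$, satisfy*

$$
|\lambda_\sigma(\phi)|\le\kappa\,\|H^j_{\phi\psi}(\sigma,\cdot)\|_2\quad\text{for all }\phi . \tag{7}
$$

*Then $T_j(\psi)$ has a score $Y$ such that, for all $\phi$,*

$$
\langle Y\rangle_\phi=\mathbb E_\sigma|\lambda_\sigma(\phi)|^2,\qquad
\langle Y^2\rangle_\phi\le C^k\kappa^4\Delta(\phi,\psi), \tag{8}
$$

*where $C$ is a universal constant.*

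To prove this, write $H=H^j_{\phi\psi}$, which is linear in $\phi$ and homogeneous in $\tau$. By (7), the map $H(\sigma,\cdot)\mapsto\lambda_\sigma(\phi)$ is a well-defined functional of norm at most $\kappa$ on the space of these polynomials. It is represented by a unique $L_\sigma$ in that space, with $\|L_\sigma\|_2\le\kappa$. Let $w(\sigma,\cdot)$ be the weight given by (5). Put $Y=0$ on survival and $Y=2\|\psi_x\|^2w$ on failure. Then $\langle Y\rangle_\phi=\mathbb E[w|H|^2]$, which is the mean stated in (8).

For the second moment, write $\|\psi_x\|^2=\mathbb E_{u'}|\psi(x,u')|^2$. The degrees of $w(\sigma,\cdot)$, $\psi$ and $H$ are at most $4k$, $k$ and $2k$. Hölder's inequality and (3) give

$$
\langle Y^2\rangle_\phi=2\,\mathbb E\big[w^2\|\psi_x\|^2|H|^2\big]\le2\|w\|_6^2\|\psi\|_6^2\|H\|_6^2\le2\cdot5^{7k}\kappa^4\|H\|_2^2 .
$$

Replacing $\phi$ by $\phi-\mu\psi$ does not change $H$. With the best $\mu$,

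$$
\|H\|_2\le2\|\phi-\mu\psi\|_4\|\psi\|_4\le2\cdot3^k\Delta(\phi,\psi)^{1/2}.
$$

This proves (8).

## III. Estimating the fidelity of a multipartite state

To apply the criterion we need an inequality for ratios of multilinear polynomials. *For vectors $p_0,p_1,q_0,q_1$ of any number of parties, with $p_0,p_1\ne0$,*

$$
\left|\frac{\langle p_0|q_0\rangle}{\|p_0\|^2}-\frac{\langle p_1|q_1\rangle}{\|p_1\|^2}\right|
\le\frac{\|q_0p_1-q_1p_0\|_2}{\|p_0\|\,\|p_1\|}. \tag{9}
$$

The products on the right are products of polynomials in the same variables. The proof adapts an idea of Gupta, He and O'Donnell [15], who choose successive qubit bases in which two given states have the same outcome probabilities.

Call a random vector $a$ a *phase vector* if its coordinates in some orthonormal basis are independent uniform phases. We use three properties.

1. $\mathbb E_a\,aa^\dagger=I$.
2. A Hermitian form that is diagonal in that basis takes a constant value on $a$, equal to its trace.
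3. If $h$ is a holomorphic polynomial, the mean of $|h(a)|^2$ is at most its Gaussian mean. Indeed, the monomials $a^\alpha$ are orthogonal for both laws, with squared norms $1$ and $\alpha!$.

By rescaling each pair $(p_i,q_i)$, it is enough to prove

$$
|\langle p_0|q_0\rangle-\langle p_1|q_1\rangle|\le\|h\|_2,\qquad h=q_0p_1-q_1p_0,
$$

whenever $\|p_0\|=\|p_1\|$. We use induction on the number of parties. With no parties the four vectors are numbers. The claim is trivial if $p_0=p_1=0$, and otherwise follows from $p_1(p_0^*q_0-p_1^*q_1)=p_0^*h$.

For the inductive step, the form $a\mapsto\|(p_0)_a\|^2-\|(p_1)_a\|^2$ on the first party has trace zero. Let $a$ be a phase vector in its eigenbasis. Then $\|(p_0)_a\|=\|(p_1)_a\|$ always, and

$$
|\langle p_0|q_0\rangle-\langle p_1|q_1\rangle|
=\big|\mathbb E_a[\langle (p_0)_a|(q_0)_a\rangle-\langle (p_1)_a|(q_1)_a\rangle]\big|
\le\mathbb E_a\|h(a,\cdot)\|_2\le\|h\|_2 .
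$$

This proves (9).

Next we split $\Delta$ one party at a time, as is also done in [15]. Let $u,v$ be independent copies of a random vector of the first party, with $\mathbb E_u\,uu^\dagger=I$ and $\psi_u\ne0$ almost surely. Define

$$
g_u=\frac{\langle\psi_u|\phi_u\rangle}{\|\psi_u\|^2},\qquad
\lambda^\psi_{uv}(\phi)=\|\psi_u\|\,\|\psi_v\|\,(g_u-g_v).
$$

The difference $\Delta(\phi,\psi)-\mathbb E_u\Delta(\phi_u,\psi_u)$ equals $\|\psi\|^2$ times the variance of $g_u$ under the probability weight $\|\psi_u\|^2/\|\psi\|^2$. Writing this variance with two independent samples gives

$$
\Delta(\phi,\psi)=\mathbb E_u\Delta(\phi_u,\psi_u)+\frac{\mathbb E_{u,v}|\lambda^\psi_{uv}(\phi)|^2}{2\|\psi\|^2}. \tag{10}
$$

Moreover, (9) says precisely that

$$
|\lambda^\psi_{uv}(\phi)|\le\|H^1_{\phi\psi}(\cdot,u,v)\|_2 . \tag{11}
$$

We draw two consequences for $n$ parties. First, take phase vectors in the eigenbasis of $u\mapsto\|\psi_u\|^2$, so that $\|\psi_u\|=\|\psi\|$. Multiply (10) by $2\|\psi\|^2$ and use (11), property 3 and induction on $n$. The result is

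$$
2\|\psi\|^2\Delta(\phi,\psi)\le\sum_{j=1}^n\|H^j_{\phi\psi}\|_2^2 . \tag{12}
$$

Second, let $\psi$ be a unit vector and iterate (10) with Gaussian vectors. With $y=(x_1,\dots,x_{j-1})$ and $\hat\psi_y=\psi_y/\|\psi_y\|$, we get

$$
\Delta(\phi,\psi)=\frac12\sum_{j=1}^n\mathbb E_y\,\mathbb E_{u,v}\big|\lambda^{\hat\psi_y}_{uv}(\phi_y)\big|^2 . \tag{13}
$$

In $T_j(\psi)$, once the first $j-1$ parties have obtained $y$, the others carry out the test for $\hat\psi_y$ on the vector $\phi_y$. By (11), condition (7) holds for this test with $\sigma=(u,v)$ and $\kappa=1$. So $T_j(\psi)$ has a score whose mean is the $j$th expectation in (13). Its second moment is at most $C^n\,\mathbb E_y\Delta(\phi_y,\psi_y)$, which is at most $C^n\Delta(\phi,\psi)$ by (10).

Choose $j$ uniformly and multiply the score by $n/2$. We conclude that *every pure target $\psi$ has a local score such that, on every state $\rho$,*

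$$
\langle Y\rangle=1-\langle\psi|\rho|\psi\rangle,\qquad\langle Y^2\rangle\le n^2C^n\langle Y\rangle . \tag{14}
$$

## IV. Estimating the average fidelity of an arbitrary gate

Applying (14) to the Choi state of $U$ would require ancillas, because a reference system would sometimes be measured last. Without ancillas the input is fixed before the channel acts. We shall therefore move the last measurement to an output.

Fix a Kraus operator $A$ and put $\mu=\mathrm{Tr}(U^\dagger A)/d$. Let $s$ be a uniformly random string labelling the standard product basis. Define

$$
r_A=\mathbb E_s\|(A-\mu U)|s\rangle\|^2=\frac{\mathrm{Tr}A^\dagger A}{d}-|\mu|^2,
$$

so that $r=\sum_mr_{A_m}$. The function $G(s)=\langle s|U^\dagger A|s\rangle$ has mean $\mu$, and

$$
r_A=\mathbb E_s\Delta(A|s\rangle,U|s\rangle)+\mathbb E_s|G(s)-\mu|^2 .
$$

Let $G(y,a)$ be the average of $G$ over strings whose first $i-1$ letters are $y$ and whose $i$th letter is $a$. Revealing the letters one by one decomposes the variance, and gives

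$$
r_A=\mathbb E_s\Delta(A|s\rangle,U|s\rangle)+\sum_{i=1}^n\frac{D_i-1}{2D_i}\,\mathbb E_{y,\,a\ne b}|G(y,a)-G(y,b)|^2 . \tag{15}
$$

Here $y$ and the pair $a\neq b$ are uniform.

Summed over Kraus operators, the first term is the mean infidelity between $\Lambda(|s\rangle\langle s|)$ and $U|s\rangle$. It is at most $r$. By (14), it is measured on the inputs $|s\rangle$ with second moment at most $n^2C^nr$.

For the other terms, fix $i$, $y$ and $a\ne b$. Introduce fictitious reference systems for the inputs $i+1,\dots,n$, with total dimension $d'$ and basis strings $\zeta$. Define the orthonormal vectors

$$
p_0=\frac1{\sqrt{d'}}\sum_\zeta|\zeta\rangle\otimes U|y,a,\zeta\rangle,\qquad
p_1=\frac1{\sqrt{d'}}\sum_\zeta|\zeta\rangle\otimes U|y,b,\zeta\rangle .
$$

Define $q_0,q_1$ in the same way with $A$ in place of $U$. With one more fictitious qubit, put

$$
\psi=\frac{|0\rangle\otimes p_0+|1\rangle\otimes p_1}{\sqrt2},\qquad
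\phi=\frac{|0\rangle\otimes q_0+|1\rangle\otimes q_1}{\sqrt2}.
$$

These are vectors of at most $2n$ parties. The difference in (15) is the linear functional

$$
\lambda(\phi)=\langle p_0|q_0\rangle-\langle p_1|q_1\rangle=G(y,a)-G(y,b).
$$

We now establish (7) for this functional, for arbitrary $q_0,q_1$, at a suitable output party $j$.

To choose $j$, let $z=(z_{i+1},\dots,z_n)$ denote the variables of the reference systems. Because $U$ is unitary, the output vectors $(p_0)_z$ and $(p_1)_z$ are orthogonal and have the same norm $R(z)$, with $\mathbb ER^2=1$. Applying (12) to them and averaging over $z$ gives

$$
\sum_{j\ \text{output}}\|H^j_{p_0p_1}\|_2^2\ge2\,\mathbb ER^4\ge2 .
$$

Choose an output $j$ for which $W=H^j_{p_0p_1}$ satisfies

$$
\|W\|_2^2\ge2/n . \tag{16}
$$

This choice does not depend on $\Lambda$.

Let $t=(t_0,t_1)$ be the variable of the qubit. Put $p_t=t_0p_0+t_1p_1$ and $q_t=t_0q_0+t_1q_1$. Displaying only the variable of party $j$, we have

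$$
2H^j_{\phi\psi}=q_t(u)p_t(v)-q_t(v)p_t(u)=t_0^2B_0+t_0t_1B_1+t_1^2B_2 , \tag{17}
$$

where the polynomials $B_0,B_1,B_2$ do not contain $t$. The three monomials in $t$ are orthogonal and have norm at least one. Hence $\|B_l\|_2\le2\|H^j_{\phi\psi}\|_2$ for $l=0,1,2$.

Substitute $t=(p_1(u),-p_0(u))$ in the polynomial identity (17). Then $p_t(u)=0$, $p_t(v)=-W$ and $q_t(u)=h(u)$, where $h=q_0p_1-q_1p_0$. We obtain the factorization

$$
-h(u)\,W=p_1(u)^2B_0-p_0(u)p_1(u)B_1+p_0(u)^2B_2 . \tag{18}
$$

Apply Bombieri's inequality (4) to the left side. On the right side, $p_0,p_1$ have unit norm and degree at most $2n$, and the $B_l$ have degree at most $4n$. Hölder's inequality with three 6-norms and (3) then give

$$
\|h\|_2\|W\|_2\le6\cdot5^{4n}\|H^j_{\phi\psi}\|_2 .
$$

Together with (9) and (16), this yields

$$
|\lambda(\phi)|\le\|h\|_2\le\kappa\|H^j_{\phi\psi}\|_2,\qquad\kappa=6\cdot5^{4n}\sqrt{n/2}. \tag{19}
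$$

This is (7) with $\sigma$ empty. By (8), the test $T_j(\psi)$ has a score with mean $|G(y,a)-G(y,b)|^2$ and second moment at most $C^{2n}\kappa^4\|\phi-\mu\psi\|^2$. The same score serves all Kraus operators. The average of $\|\phi-\mu\psi\|^2$ over $y$ and $a\ne b$ is exactly $r_A$. After this average and the sum over Kraus operators, the second moment is at most $C^{2n}\kappa^4r$.

In $T_j(\psi)$ the fictitious systems undergo only Gaussian measurements. Their result $(t,z)$ leaves the outputs in the vector

$$
\frac1{\sqrt{2d'}}\,A\big[\,|y\rangle\otimes(t_0|a\rangle+t_1|b\rangle)\otimes z_{i+1}\otimes\cdots\otimes z_n\big].
$$

We get the same statistics by drawing $(t,z)$ from the law $\tfrac12\|t\|^2R(z)^2d\gamma$ and sending the normalized product state in the brackets through $\Lambda$. So the fictitious systems are never prepared.

Each of the $n+1$ terms of (15), summed over Kraus operators, is now the mean of a score in an experiment of the required form. Choose one of these experiments uniformly and multiply its score by $n+1$. The resulting score has mean $r$, and so

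$$
f^{\rm avg}=1-\frac d{d+1}\langle Y\rangle,\qquad
\langle Y^2\rangle\le(n+1)\big(n^2C^n+nC^{2n}\kappa^4\big)\,r\le K^nr \tag{20}
$$

for a universal $K$. This proves the main result.

## V. Counting the runs of the experiment

Take $\lceil8\ln(1/\delta)\rceil$ groups of $M$ independent runs, and let $\hat r$ be the median of the group means. By (2) and the inequalities of Chebyshev and Hoeffding,

$$
|\hat r-r|\le2\sqrt{K^nr/M}
$$

with probability at least $1-\delta$. This holds without prior knowledge of $r$. Below we take $0<\eta\le1/4$ and $0<\delta\le1/8$. Relative error $\eta$ is reached after

$$
N=O\!\left(\frac{K^n}{\eta^2r}\ln\frac1\delta\right) \tag{21}
$$

runs.

A standard two-point argument, used for states in [10,11], shows that (21) is optimal for fixed $n$. Let $0<r\le1/4$. Consider any protocol that has relative error $\eta$, with probability at least $1-\delta$, on all channels with infidelity in $[r,2r]$. It distinguishes infidelity $r$ from $r'=(1+3\eta)r$. By the Bretagnolle–Huber inequality [22], the relative entropy between its two records is at least $\ln(1/(4\delta))$.

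Let $Z$ be a traceless unitary. The channel that applies $UZ$ with probability $r$, and $U$ otherwise, has infidelity $r$. Any $N$ uses of it can be simulated from $N$ coin tosses of bias $r$. The relative entropy per toss between the biases $r'$ and $r$ is at most $(r'-r)^2/[r(1-r)]\le12\eta^2r$. Hence, for every $U$,

$$
N\ge\frac1{12\eta^2r}\ln\frac1{4\delta}, \tag{22}
$$

even with entangled inputs, ancillas and collective measurements.

The communication in our protocol can be removed at a price. The parties share their random bases in advance, and party $j$ acts on a uniformly random guess of the others' outcomes. The guess is right with probability $D_j/d$. In that case the score is multiplied by $d/D_j$, and otherwise it is set to zero. The mean is unchanged. When all local dimensions equal $D$, the second moment is at most $K^nD^{n-1}r$.

A factor that grows with $D$ is then unavoidable. *Let $n\ge3$ and $D_j=D$. Suppose that each run uses a product input and a product basis fixed before that run, possibly depending on earlier runs. For almost every $U$ there is an $r_0>0$ such that, for $r\le r_0$, the task above needs*

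$$
N\ge\frac{D^{n-2}}{20\,n\,\eta^2r}\ln\frac1{4\delta}. \tag{23}
$$

To prove this, put $J=nD^2$. We may assume $J<d$, since otherwise (22) is stronger. The settings, each consisting of a pure product input and a product basis, form a compact manifold of real dimension

$$
n(2D-2)+n(D^2-D)<2J .
$$

For a given setting, the unitaries that forbid $J$ specified outcomes form a submanifold of codimension $2J$. The pairs of a setting and such a unitary thus form a manifold of dimension less than $d^2=\dim\mathrm U(d)$. Its projection to $\mathrm U(d)$ has measure zero, and there are finitely many choices of the $J$ outcomes.

So for almost every $U$, each setting forbids fewer than $J$ outcomes. The $J$th smallest ideal outcome probability is then a positive continuous function of the setting. By compactness there is a $\xi\in(0,1/d]$ such that, in every setting, fewer than $J$ of the ideal probabilities $\pi_o$ lie below $\xi$.

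Now take $\Lambda_\theta(\rho)=(1-\theta)U\rho U^\dagger+\theta I/d$, which has $r=(1-d^{-2})\theta$, and put $\theta'=(1+3\eta)\theta$. For $\theta\le1/2$, the relative entropy in one run is at most the $\chi^2$ divergence

$$
(\theta'-\theta)^2\sum_o\frac{(1/d-\pi_o)^2}{(1-\theta)\pi_o+\theta/d}
\le9\eta^2\theta^2\left(\frac J{d\theta}+\frac{2d}\xi\right).
$$

For $\theta\le J\xi/(2d^2)$ this is at most $20\eta^2rJ/d$. The bound holds in every setting, so the chain rule for relative entropy gives (23).

## VI. Discussion

The formula of Huang and Wu expresses the infidelity of an identity gate as a weighted average of local failure probabilities. Equation (20) does the same for every unitary gate. For a fixed number of parties, and in particular for all bipartite gates, (21) and (22) give the cost $\Theta(\eta^{-2}r^{-1}\ln(1/\delta))$, uniformly in the gate and the dimensions. Entanglement and quantum memory can save at most a constant factor. Equation (14) gives the same rate for all pure target states.

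The constant $K$ from our proof is very large, and we have not tried to reduce it. The result settles the scaling, but practical use would need better weights for the gate at hand. Computing the score requires a classical description of $U$, and preparations and measurements are assumed ideal, as in [2].

Two questions remain open. The first is the best dependence on $n$ when communication is allowed. Without communication, Sec. V shows that it is exponential for qubits as $r\to0$. The second is whether two parties, for whom (23) gives no obstruction, can reach a dimension-independent cost without communicating.

*Appendix.* We prove (5). Write $L=\sum_{|\alpha|=l}L_\alpha x^\alpha$ and $P=\sum_{|\alpha|=l}P_\alpha x^\alpha$, so that $\mathbb E[L^*P]=\sum_\alpha\alpha!\,L_\alpha^*P_\alpha$.

The complex Hermite polynomial $\mathrm{He}_{\alpha\beta}$ equals $x^\alpha(x^*)^\beta$ plus terms of lower degree, and is orthogonal to all polynomials of lower degree. These polynomials are mutually orthogonal, with $\|\mathrm{He}_{\alpha\beta}\|_2^2=\alpha!\beta!$ and $\mathrm{He}_{\alpha\beta}^*=\mathrm{He}_{\beta\alpha}$ [20]. Put

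$$
w=\sum_{\alpha,\beta}L_\alpha L_\beta^*\,\mathrm{He}_{\alpha\beta}.
$$

This polynomial is real, and $\|w\|_2^2=(\sum_\alpha\alpha!|L_\alpha|^2)^2=\|L\|_2^4$. Since $|P|^2$ equals $\sum_{\alpha,\beta}P_\alpha P_\beta^*\mathrm{He}_{\alpha\beta}$ plus terms of degree below $2l$,

$$
\mathbb E[w|P|^2]=\sum_{\alpha,\beta}\alpha!\beta!\,L_\alpha^*L_\beta P_\alpha P_\beta^*=|\mathbb E[L^*P]|^2 .
$$

## References

[1] M. Horodecki, P. Horodecki, and R. Horodecki, Phys. Rev. A **60**, 1888 (1999); M. A. Nielsen, Phys. Lett. A **303**, 249 (2002).

[2] L. Huang and X. Wu, *A protocol to estimate the average fidelity of the bipartite system*, arXiv:1404.0156.

[3] J. Emerson *et al.*, Science **317**, 1893 (2007).

[4] I. Perito, A. Roncaglia, and A. Bendersky, arXiv:1808.01258.

[5] S. T. Flammia and R. O'Donnell, Quantum **5**, 549 (2021).

[6] S. T. Flammia and Y.-K. Liu, Phys. Rev. Lett. **106**, 230501 (2011).

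[7] M. P. da Silva, O. Landon-Cardinal, and D. Poulin, Phys. Rev. Lett. **107**, 210404 (2011).

[8] J. Acharya, A. Dharmavarapu, Y. Liu, and N. Yu, arXiv:2609.35547.

[9] J. Kunjummen, M. C. Tran, D. Carney, and J. M. Taylor, arXiv:2110.03629; R. Levy, D. Luo, and B. K. Clark, arXiv:2110.02965.

[10] S. Lee *et al.*, *Efficient benchmarking of logical magic state*, arXiv:2505.09687.

[11] S. Takahashi and K. Fujii, arXiv:2610.05222.

[12] H. Zhu and H. Zhang, Phys. Rev. A **101**, 042316 (2020); Y.-C. Liu, J. Shang, X.-D. Yu, and X. Zhang, Phys. Rev. A **101**, 042315 (2020).

[13] H.-Y. Huang, J. Preskill, and M. Soleimanifar, arXiv:2404.07281.

[14] A. Coladangelo, J. Li, and J. Slote, arXiv:2607.27184.

[15] M. Gupta, W. He, and R. O'Donnell, arXiv:2506.11355.

[16] Y. Li and H. Zhu, arXiv:2506.19809.

[17] Z. Li, Y.-G. Han, and H. Zhu, arXiv:1901.09783.

[18] Y.-C. Liu, Y. Li, J. Shang, and X. Zhang, arXiv:2208.01083.

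[19] Y. Cao and G. Bai, arXiv:2611.34742.

[20] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Chaps. 3 and 5.

[21] B. Beauzamy, E. Bombieri, P. Enflo, and H. L. Montgomery, J. Number Theory **36**, 219 (1990).

[22] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.
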